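# Stability thresholds and chaotic flow reversals in a five-dimensional Lorenz-type model near the temperature of maximum density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rastegin proposed a five-dimensional model of convection in a loop near the temperature of maximum density. Its analytical study has been limited to the critical points and the linear stability of rest. We treat the nonlinear dynamics, which depends only on the Prandtl number $P$ and one forcing parameter $R$. Rest is globally stable precisely for $R\le1$. Steady circulation is stable at all $R>1$ if $P\le P_*\approx0.256$. Otherwise it loses stability at a unique Hopf threshold, which is found exactly. Flow reversals occur on the attractor at some $R$ if and only if $P>1$. For $P$ slightly above $1$, there is a homoclinic butterfly at $R\sim1/[81(P-1)^2]$, followed by an unbounded range of $R$ with chaotic dynamics. The topological entropy grows there at least like $\ln R$. All proofs are analytical.

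## I. Introduction

The Lorenz equations [1,2] are the standard example of irregular motion in a simple convective system. They also govern a fluid in a heated circular loop, provided that density is linear in temperature [3,4]. Their chaotic behavior has been proved with computer assistance [5,6]. Analytical approaches include shooting [7,8] and perturbation of an integrable limit [2,9,10]. A central role is played by the homoclinic butterfly, whose splitting creates a horseshoe [11].

A linear equation of state fails for fresh water near $4\,^\circ$C. Rastegin [12] replaced it with a quadratic one and obtained five equations with control parameters $P$, $r_1$ and $r_2$. He showed that rest becomes linearly unstable at $r_1r_2=1$, where two steady circulations appear. Their stability and the unsteady motion were examined numerically, and the model was found to resemble the Lorenz system. We know of no later analysis of this model. The results quoted above do not apply to it, because its momentum equation is nonlinear and couples two temperature harmonics.

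The present study establishes the following facts, where $R=r_1r_2$.

1. For every $P$, rest attracts all solutions if and only if $R\le1$.
2. The stability boundary of steady circulation is given, for every $P$, by an explicit quartic equation. Instability is possible exactly when $P>P_*\approx0.256$, whereas the Lorenz loop requires $P>2$.
3. For $P\le1$, the flow never reverses on the global attractor. For every $P>1$, it does so at all large $R$.
4. Put $\beta=(P-1)\sqrt{PR}$. For each $\eta>0$, there is $\delta_0>0$ such that the following holds for $1<P<1+\delta_0$. A homoclinic butterfly exists at some $R$ with $|\beta-1/9|<\eta$. A topological horseshoe exists at **every** $R$ with $\beta\ge1/9+\eta$. For $\beta\ge20$, the topological entropy is at least $\frac49\ln\lfloor\beta\rfloor$.

By a topological horseshoe, we mean a compact invariant set with a Poincaré map semiconjugate to a full shift on two or more symbols. Its construction uses three known ideas. The first is the pendulum description of loop convection [2,9,13]. The second is the tracking of energy from pulse to pulse, as in the multi-pulse Melnikov method [14]. The third is the stretching of paths [15,16]. All estimates needed for the present model are derived below.

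Section II recalls the model, and Sec. III gives its balance laws. The critical points are treated in Sec. IV. Section V deals with reversals and chaos, and Sec. VI summarizes the results. Two technical arguments are placed in Appendices A and B.

## II. Physical basis and equations of the model

Fluid moves with speed $q(t)$ in a vertical loop of radius $a$. Its density is $\rho_0[1-\varkappa(T-T_0)^2]$. With friction coefficient $\Gamma$ and heat transfer coefficient $K$, the equations of Ref. [12] are

$$
\frac{dq}{dt}=-\Gamma q+\frac{g\varkappa}{2\pi}\int_0^{2\pi}(T-T_0)^2\sin\varphi\,d\varphi,\qquad
\frac{\partial T}{\partial t}+\frac qa\frac{\partial T}{\partial\varphi}=K(\Theta_E-T). \tag{1}
$$

The external temperature is $\Theta_E=T_0+\Theta_1\cos\varphi+\Theta_2\cos2\varphi$, with $\Theta_1,\Theta_2>0$. Put $\tau=Kt$, $X=q/(aK)$, $P=\Gamma/K$ and $r_j=\Theta_j\sqrt{g\varkappa/(2a\Gamma K)}$. The speed and the rescaled deviations of the first two harmonics from rest obey [12]

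$$
\begin{aligned}
X'&=-PX+P(r_1U-r_2Y+YV-ZU),\\
Y'&=-Y+r_1X-XZ, & Z'&=-Z+XY,\\
U'&=-U+2r_2X-2XV, & V'&=-V+2XU,
\end{aligned}\tag{2}
$$

where the prime means $d/d\tau$. Every other Fourier coefficient of $T-T_0$ decays in modulus as $e^{-Kt}$. Hence the solutions of (1) that are bounded for all real $t$ are exactly those of (2). Reductions of this kind are known for a linear equation of state [4,17]. The invariant sets found below thus belong to the untruncated equations (1) as well.

## III. Control parameters and balance laws

Let us introduce

$$
z_1=\frac{r_1-Z+iY}{r_1},\qquad z_2=\frac{r_2-V+iU}{r_2},\qquad F=\operatorname{Im}(\bar z_1z_2).
$$

The system (2) becomes

$$
X'=P(RF-X),\qquad z_j'=1-z_j+ijXz_j\quad(j=1,2). \tag{3}
$$

Only $P$ and $R=r_1r_2$ remain. The system is symmetric under $(X,z_j)\mapsto(-X,\bar z_j)$. The state of rest $O$ is $X=0$, $z_1=z_2=1$.

It follows from (3) that

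$$
(|z_j|^2)'=2\operatorname{Re}z_j-2|z_j|^2\le1-|z_j|^2. \tag{4}
$$

This bounds $z_j$, and then the first equation bounds $X$. There is therefore a compact global attractor $\mathcal A$, formed by all orbits that are bounded for $\tau\in\mathbb R$. On it, $|z_j|\le1$ and $|X|\le R$.

The key quantity is the difference $\zeta=z_2-z_1$. It satisfies $\zeta'=-\zeta+iX\zeta+iXz_2$, and $F=\operatorname{Im}(\bar z_1\zeta)$. Consequently,

$$
(|\zeta|^2)'=-2|\zeta|^2+2XF,\qquad |F|\le|z_1||\zeta|. \tag{5}
$$

For $W=X^2/P+R|\zeta|^2$ and $I=X^2-PR|\zeta|^2$, we obtain

$$
W'=-2X^2+4RXF-2R|\zeta|^2\le-2\bigl(|X|-R|z_1||\zeta|\bigr)^2-2R\bigl(1-R|z_1|^2\bigr)|\zeta|^2, \tag{6}
$$

$$
I'=-2I+2(1-P)X^2. \tag{7}
$$

At $P=1$, the product $e^{2\tau}I$ is conserved, like a known time-dependent integral of the Lorenz system [18]. Note also that the plane $\Pi=\{X=0,\ \zeta=0\}$ is invariant. Since $z_1'=1-z_1$ there, $\mathcal A\cap\Pi=\{O\}$.

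## IV. Critical points

Suppose that $R\le1$. By (6), $W$ does not increase along orbits in $\mathcal A$. It is thus constant on the $\alpha$-limit set of each such orbit. Assume that $\zeta\ne0$ during some time interval on this limit set. Then (6) forces $|z_1|=1$, so that $z_1=1$ by (4) and $X=0$ by (3). The first term on the right of (6) is now strictly negative, which is a contradiction.

Hence $\zeta=0$ on the limit set, and (6) gives $X=0$ there. By monotonicity, $W$ vanishes on all of $\mathcal A$, so $\mathcal A=\{O\}$. For $R>1$, the point $O$ has one positive and four negative eigenvalues [12]. Thus, *rest is globally asymptotically stable if and only if $R\le1$.*

For $R>1$, the two nontrivial critical points are [12]

$$
X_c=\pm\sqrt\xi,\qquad z_j=\frac1{1-ijX_c},\qquad R=(1+\xi)(1+4\xi). \tag{8}
$$

We use $\xi>0$ as the parameter. Treating $z_j$ and $\bar z_j$ as independent, take perturbations proportional to $e^{\lambda\tau}$ and write $\Lambda=1+\lambda$. The perturbation of $z_j$ is $ijz_j/(\Lambda-ijX_c)$ times that of $X$. Since $R\bar z_1z_2=1+2\xi+iX_c$, the momentum equation gives

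$$
1+\frac\lambda P=\frac{2(1+2\xi)\Lambda-4\xi}{\Lambda^2+4\xi}-\frac{(1+2\xi)\Lambda+\xi}{\Lambda^2+\xi}. \tag{9}
$$

Clearing denominators yields the characteristic polynomial $\lambda^5+a_1\lambda^4+\dots+a_5$, where

$$
\begin{aligned}
a_1&=4+P,\qquad a_2=6+3P+(5-2P)\xi,\qquad a_3=4+3P+(10+4P)\xi,\\
a_4&=1+P+(5+16P)\xi+4(1+P)\xi^2,\qquad a_5=P(10\xi+16\xi^2).
\end{aligned}
$$

Orlando's formula [19] states that

$$
\Delta:=\prod_{j<k}(\lambda_j+\lambda_k)=(a_1a_2-a_3)(a_3a_4-a_2a_5)-(a_1a_4-a_5)^2. \tag{10}
$$

In our case,

$$
\begin{aligned}
a_1a_2-a_3&=20+15P+3P^2+(10-7P-2P^2)\xi,\\
a_1a_4-a_5&=4+5P+P^2+(20+59P+16P^2)\xi+(16+4P+4P^2)\xi^2,\\
a_3a_4-a_2a_5&=4+7P+3P^2+(30+33P+22P^2)\xi\\
&\quad+(66+62P+48P^2)\xi^2+(40-24P+48P^2)\xi^3.
\end{aligned}
$$

Therefore $\Delta=2\sum_{k=0}^4c_k\xi^k$, with

$$
\begin{aligned}
c_0&=4(1+P)(2+P)^3,\\
c_1&=240+240P+120P^2+58P^3+14P^4,\\
c_2&=546-101P-1104P^2-625P^3-82P^4,\\
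c_3&=410-885P-255P^2-206P^3-40P^4,\\
c_4&=4(18-81P+53P^2-40P^3-14P^4).
\end{aligned}\tag{11}
$$

The coefficients $c_0$ and $c_1$ are positive. The other three decrease strictly for $P>0$, and

$$
c_4(0.3)<0<c_3(0.3),\qquad c_3(0.5)<0<c_2(0.5).
$$

They thus become negative in the order $c_4,c_3,c_2$. Let $P_*\approx0.256$ be the positive zero of $c_4$. By Descartes' rule of signs, $\Delta$ has no positive root for $P\le P_*$. For $P>P_*$, it has exactly one positive root $\xi_H$, which is simple.

At $\xi=0$, the characteristic polynomial is $\lambda(\lambda+1)^3(\lambda+1+P)$. The zero root moves to the left as $\xi$ increases, because $a_4,a_5>0$. Afterwards a root can reach the imaginary axis only where $\Delta=0$. All roots therefore have negative real parts for $0<\xi<\xi_H$, and for all $\xi>0$ if $P\le P_*$.

At $\xi_H$, formula (10) requires a nonzero imaginary pair. Two such pairs, counted with multiplicity, would give $a_1a_4=a_5$, which is impossible. Only one factor in (10) therefore vanishes, namely twice the real part of this pair. As $\xi_H$ is simple, the pair crosses the axis transversally. No further crossing is possible.

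Thus, *for $P\le P_*$ the steady circulations are asymptotically stable at every $R>1$. For $P>P_*$, they are asymptotically stable when*

$$
1<R<R_H(P)=(1+\xi_H)(1+4\xi_H). \tag{12}
$$

*They undergo a Hopf bifurcation at $R_H$ and have exactly two unstable eigenvalues at every larger $R$.*

For example, $\xi_H=(5+\sqrt{153})/32$ at $P=1$, so that $R_H\approx4.89$. At $P=5$ one has $R_H\approx2.71$, which explains the instabilities found in Ref. [12] at $R=6$ and $R=24$. The coefficient of $P^4$ in $\Delta$ is $4(2-7\xi)(1+7\xi+4\xi^2+4\xi^3)$, whence $R_H\to135/49$ as $P\to\infty$. In the Lorenz loop, the corresponding threshold is $P(P+4)/(P-2)$ [2,3]. It exists only for $P>2$ and tends to infinity with $P$.

## V. Flow reversals and chaos

Let first $P\le1$. On $\mathcal A$, equation (7) gives

$$
X^2-PR|\zeta|^2=2(1-P)\int_{-\infty}^\tau e^{-2(\tau-\sigma)}X(\sigma)^2\,d\sigma\ge0. \tag{13}
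$$

A point of $\mathcal A$ with $X=0$ must then lie in $\Pi$. Thus, *for $P\le1$ and any $R$, the speed vanishes nowhere on $\mathcal A$ except at $O$.*

For $P<1$, we can also describe arbitrary solutions, since $e^{2\tau}I$ does not decrease. If it becomes positive, $X$ keeps its sign from then on. Otherwise $\int^\infty e^{2\tau}X^2d\tau$ is finite. As $X'$ is bounded, this gives $X\to0$ and convergence to $O$. For $P_*<P<1$ and $R>R_H$, all three critical points are hyperbolic saddles. Almost every solution then circulates eventually in one direction without ever becoming steady.

Let now $P>1$. We put

$$
\delta=P-1,\qquad \varepsilon=(PR)^{-1/2},\qquad \beta=\delta/\varepsilon,\qquad s=\tau/\varepsilon,\qquad p=\varepsilon X,
$$

and write $z_1=Ae^{i(\psi+\theta)}$, $z_2=Be^{i(\psi+2\theta)}$. With a dot for $d/ds$, the system reads

$$
\begin{aligned}
\dot\theta&=p+\varepsilon\left[\frac{\sin(\psi+\theta)}A-\frac{\sin(\psi+2\theta)}B\right], &
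\dot p&=AB\sin\theta-\varepsilon Pp,\\
\dot A&=\varepsilon[\cos(\psi+\theta)-A], &
\dot B&=\varepsilon[\cos(\psi+2\theta)-B],\\
\dot\psi&=\varepsilon\left[\frac{\sin(\psi+2\theta)}B-\frac{2\sin(\psi+\theta)}A\right].
\end{aligned}\tag{14}
$$

This is a pendulum with slow variables $y=(A-1,B-1,\psi)$. Define

$$
H=\tfrac12p^2-AB(1-\cos\theta),\qquad D=A-B,\qquad G=\cos(\psi+\theta)-\cos(\psi+2\theta).
$$

Since $2H=\varepsilon^2I+D^2$, equations (7) and (14) give the exact relations

$$
\dot D=\varepsilon(G-D),\qquad \dot H=\varepsilon(DG-\delta p^2-2H). \tag{15}
$$

We work where $H$ and $y$ are small. There the section $\Sigma=\{\theta\equiv\pi \bmod 2\pi\}$ is crossed transversally, with $p\approx\pm2$. A crossing will be called a *pulse*, and the motion from a pulse to the next one a *passage*. A passage is a *reversal* if $p$ has opposite signs at its ends. Its duration in the time $\tau$ is denoted by $\ell\in(0,\infty]$. To each pulse we assign the numbers

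$$
x=\frac D\delta,\qquad u^\pm=\frac{3H}{4\varepsilon\delta}\pm\frac{x-6}2+\frac\nu8,\qquad\text{where }\nu=\frac4{3\beta}.
$$

Here $u^-$ and $u^+$ represent the scaled energies before and after the pulse. By definition,

$$
u^+=u^-+x-6. \tag{16}
$$

Fix $M\ge1$, and let $\mu$ be a small parameter with $\mu\le\delta\le M$ and $\varepsilon\le M\mu$. Consider a pulse with $|y|,|H|\le M\mu$. Constants $C$ may depend on $M$, whereas $C_0$ is absolute. All symbols $o(\cdot)$ refer to $\mu\to0$ and are uniform in the remaining data. Appendix A proves four properties.

**(a)** If $\ell<\infty$, the next pulse, marked by a tilde, satisfies

$$
|\tilde y|\le e^{-\ell/2}|y|+C_0\varepsilon,\qquad |\tilde H|\le|H|+C\varepsilon\delta, \tag{17}
$$

$$
\tilde x=\frac\nu2+e^{-\ell}\Bigl(x+\frac\nu2\Bigr)+o(\nu),\qquad \tilde u^-=e^{-2\ell}u^++o(1). \tag{18}
$$

**(b)** If $|u^+|$ is at least a fixed positive number, then

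$$
\ell\le2\varepsilon\ln\frac{C}{\varepsilon\delta|u^+|}=o(1), \tag{19}
$$

and the passage is a reversal exactly when $u^+<0$. In particular, $u^+=o(1)$ whenever $\ell$ is bounded away from zero.

**(c)** If $\ell=\infty$, the solution tends to $O$.

**(d)** Each unstable separatrix of $O$ reaches a first pulse, at which $|y|\le C_0\varepsilon$, $x=\nu/2+o(\nu)$ and $u^-=o(1)$.

By (d) and (16), the first pulse of a separatrix has

$$
u^+=\frac2{3\beta}-6+o(1). \tag{20}
$$

Fix any $P>1$, take $\mu=\varepsilon$ with $M$ large enough, and let $R\to\infty$. Then $u^+\to-6$, and the first passage is a reversal by (b). The separatrices lie in $\mathcal A$. Together with (13), this proves that *reversals occur on the attractor for some $R$ if and only if $P>1$.*

From now on, $\mu=\delta$. Fix $0<\eta<1/90$ and let $\delta$ be small. By (20) and (b), the first passage is a reversal at $\beta=1/9+\eta$. At $\beta=1/9-\eta$, it is finite and is not a reversal. Both outcomes are open in $R$, so $\ell=\infty$ at some intermediate value. By (c) and symmetry, *both separatrices are homoclinic to $O$ at some*

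$$
R=\frac{1+o(1)}{81(P-1)^2},\qquad P\to1^+. \tag{21}
$$

To obtain chaos, we use compact boxes

$$
Q=\{\text{pulses with }x_-\le x\le x_+,\ |u^-|\le\gamma/2,\ |y|\le M_0\delta\}. \tag{22}
$$

A *crossing path* is a path in $Q$ that joins the faces $x=x_\pm$. Such paths exist for large $M_0$. Suppose that $Q_1,\dots,Q_k$ are disjoint compact subsets of $Q$, mapped continuously into $Q$ by $f$. Suppose also that, for each $i$, every crossing path has a subpath in $Q_i$ whose image is a crossing path. By induction, every finite word in $1,\dots,k$ is the itinerary of an orbit of $f$. By compactness, so is every two-sided sequence. This is the principle of Refs. [15,16].

We shall also use a consequence of transversality. Passages of bounded duration converge to a passage of the same type when their initial points converge.

**Moderate forcing.** Let $1/9+\eta\le\beta\le20$. Choose $\gamma>0$, depending only on $\eta$, so that $2\gamma\le\nu/2\le6-3\gamma$ throughout this range. Take $x_\pm=6\pm\gamma$, and fix $L$ with $12e^{-L}\le\gamma$.

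By (16), $u^+\ge\gamma/2$ on the face $x_+$ and $u^+\le-\gamma/2$ on the face $x_-$. The two ends of a crossing path thus start passages of different types, both with $\ell=o(1)$. At either end, (18) gives $\tilde x=x+\nu+o(1)>x_+$.

Follow the path from either end. The type of passage cannot change before $\ell$ reaches $L$. At that moment, $\tilde x\le6-2\gamma+o(1)<x_-$. For each type, there is therefore a subpath on which $\tilde x$ runs across $[x_-,x_+]$ without leaving this interval.

On this subpath, (18) gives $e^{-\ell}\le(6-\gamma)/(6+\gamma)+o(1)$, so that $\ell\ge\gamma/6$. Then $\tilde u^-=o(1)$ by (b). By (17),

$$
|\tilde y|\le(e^{-\gamma/12}M_0+9C_0)\delta\le M_0\delta,
$$

provided that $M_0$ is chosen large before $\delta$ is made small. The image is thus a crossing path. Let $Q_1$ and $Q_2$ consist of the points of $Q$ whose passage has the given type, has $\gamma/6\le\ell\le L$, and ends in $Q$. The principle shows that *every two-sided sequence of reversals and non-reversals is realized.*

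**Strong forcing.** Let $\beta\ge20$, so that $\nu\le1/15$. Take $x_-=2$, $x_+=4$ and $\gamma=1$. Choose $M_0$ with $e^{-1/4}(M_0+7C_0)+C_0\le M_0$. By (17), the first $9/\nu+1$ pulses of an orbit from $Q$ have $|y|\le(M_0+7C_0)\delta$ and $H=O(\delta^2)$. Properties (a) and (b) thus apply to all of them with one value of $M$.

Denote by $x_j,u_j,\ell_j$ the values of $x,u^+,\ell$ at the $j$th pulse. Put $m=6-x_1\in[2,4]$, and let $n$ be the first index with $u_n\ge-1/2$. Appendix B proves that

$$
|\nu n-2m|\le\tfrac12,\qquad \sum_{j<n}\ell_j=o(1),\qquad x_j=x_1+(j-1)\nu+o(1)\quad(j\le n). \tag{23}
$$

Fix an integer $N\in[4\beta,5\beta]$, so that $16/3\le\nu N\le20/3$. On a crossing path, consider the open condition

$$
u_j<-\tfrac12\ \text{ for all }j<N,\qquad\text{passage }N\text{ is a reversal with }\ell_N<2. \tag{24}
$$

It holds at the end $x_1=2$, where $n>N$ and $\ell_N=o(1)$. It fails at the end $x_1=4$, where $n<N$. Follow the path from the former end to the first point of failure. At this point, the first $N$ passages are still reversals, and the inequalities in (24) hold in non-strict form.

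Suppose that $u_j=-1/2$ there for some $j<N$. The least such index is $n$. Then $\ell_n=o(1)$ by (b), and (18) and (23) give $x_{n+1}\ge15/2-o(1)$. It follows that $u_{n+1}\ge1-o(1)$. Passage $n+1\le N$ is then not a reversal, which is a contradiction. Hence the failure occurs because $\ell_N=2$.

Along this part of the path, (23) gives $7<x_N+\nu/2<11$. By (18), $x_{N+1}$ starts above $4$ and ends below $\nu/2+11e^{-2}+o(1)<2$. Select a subpath on which $x_{N+1}$ runs across $[2,4]$ without leaving it. There $\ell_N\ge\ln(7/4)-o(1)>1/2$. Pulse $N+1$ therefore has $u^-=o(1)$, and it has $|y|\le M_0\delta$ by the choice of $M_0$. The image is again a crossing path.

Let $Q_N$ consist of the points of $Q$ whose first $N$ passages are reversals with

$$
\ell_1+\dots+\ell_{N-1}\le\tfrac14,\qquad \tfrac12\le\ell_N\le2, \tag{25}
$$

and whose pulse $N+1$ lies in $Q$. Let $f$ map each point to that pulse. These sets are compact, and they are disjoint by (25). Thus, *for every two-sided sequence of integers $N_k\in[4\beta,5\beta]$, there is a solution whose $k$th burst consists of exactly $N_k$ pulses of alternating direction.* The bursts last at most $1/4$ and are separated by pauses lasting between $1/2$ and $2$.

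In both cases, the points on two-sided orbits of $f$ form a compact set, and $f$ is its first return map. In the second case, this holds because each such point follows a pause, while the later pulses of a burst do not. The itinerary is a semiconjugacy onto a full shift, so we have a topological horseshoe.

By Abramov's formula [20] and the variational principle, the topological entropy of the flow is at least that of $f$ divided by the largest return time. Per unit of $\tau$, we obtain

$$
h_{\rm top}\ge\frac{\ln2}L\quad\Bigl(\tfrac19+\eta\le\beta\le20\Bigr),\qquad
h_{\rm top}\ge\frac49\ln\lfloor\beta\rfloor\quad(\beta\ge20). \tag{26}
$$

All estimates are uniform in $\beta$, so one value $\delta_0(\eta)$ serves for the whole range. This completes the proof of statement 4.

## VI. Conclusions

We have extended the linear onset criterion of Ref. [12] to a sharp global one and determined the stability of steady circulation at all Prandtl numbers. The resemblance to the Lorenz loop turns out to be partial. Steady circulation can fail already for $P>0.257$, and its threshold remains bounded as $P\to\infty$. For $P_*<P<1$, its failure leads to persistent unsteady flow in one direction.

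The value $P=1$ is the exact threshold for reversals on the attractor. Just above it, chaotic reversals exist at all forcings beyond the asymptotic homoclinic value (21), with an arbitrarily small relative margin. At a fixed $P$ in this range, the entropy is at least $\frac29\ln R-O(1)$.

We have not estimated $\delta_0$, and we do not claim that the horseshoes attract typical solutions. Chaos at larger Prandtl numbers, such as $P=5$, remains open. So does chaos without reversals at $P\le1$.

## Appendix A: On passages between pulses

We prove properties (a)–(d). Let the passage start at $s=0$ and have length $S=\ell/\varepsilon\le\infty$. Consider a finite interval $[0,S']$, with $S'\le S$, on which $|y|,|H|\le\mu^{2/3}$.

Fix a small absolute number $r$, and let $\mathcal N$ be the zone $|\theta|\le r$ modulo $2\pi$. Outside $\mathcal N$, the identity $p^2=2H+4AB\sin^2(\theta/2)$ bounds $|\dot\theta|$ away from zero. A passage therefore consists of one visit to $\mathcal N$ and at most two monotone arcs of bounded duration.

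Inside $\mathcal N$, put $\chi_\pm=p\pm\theta$ and $\chi=|\chi_+|+|\chi_-|$. For small $r$ and $\mu$, equations (14) give

$$
|\dot\chi_\pm\mp\chi_\pm|\le\tfrac18\chi+C_1\varepsilon|y|^2.
$$

Here $C_1$ denotes absolute constants. On an interval $[s_1,s_2]$ spent in $\mathcal N$, integrate $\chi_-$ forward and $\chi_+$ backward. This yields

$$
\chi(s)\le C_1E(s)+\frac18\int_{s_1}^{s_2}e^{-|s-\sigma|}\chi(\sigma)\,d\sigma,
$$

where $E(s)=e^{-(s-s_1)/2}+e^{-(s_2-s)/2}+\varepsilon\sup_{[s_1,s_2]}|y|^2$. Since $E(\sigma)\le e^{|s-\sigma|/2}E(s)$, the last term is at most $\frac12E(s)\sup(\chi/E)$. Hence $\chi\le2C_1E$. Including the outer arcs, we obtain for $w=|p|+|\sin(\theta/2)|$ the bound

$$
w(s)\le C_1\Bigl[e^{-s/2}+e^{-(S'-s)/2}+\varepsilon\sup|y|^2\Bigr]. \tag{A1}
$$

The slow equations have the form $\dot y=-\varepsilon y+\varepsilon O(w+|y|^2)$, with an absolute constant. Therefore

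$$
\frac{d|y|}{ds}\le-\frac\varepsilon2|y|+C_1\varepsilon w. \tag{A2}
$$

Together with (A1), this gives $|y(s)|\le e^{-\varepsilon s/2}|y(0)|+C_0\varepsilon$. Next, $|G|\le C_1w$ and $|D|\le C\mu\le C\delta$. Equations (15) and (A1) then give $|H(s)|\le|H(0)|+C\varepsilon\delta$. Both $y$ and $H$ are thus $O(\mu)$, which improves the assumed bounds. By continuation, these estimates hold throughout the passage. This proves (17).

For the asymptotic claims, it suffices to consider an arbitrary sequence of data with $\mu\to0$. On bounded intervals next to either end of the passage, the motion converges, up to symmetry, to the pendulum separatrix

$$
\sin(\theta/2)=\operatorname{sech}s,\qquad p=2\operatorname{sech}s,\qquad y=0.
$$

In particular, $S\to\infty$. On this separatrix, $G=8\operatorname{sech}^2s\,\tanh^2s-2\operatorname{sech}^2s$. The functions $G$ and $p^2$ are even, and

$$
\int_0^\infty G\,ds=\frac23,\qquad\int_0^\infty p^2\,ds=4. \tag{A3}
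$$

Apply variation of constants to (15). By (A1), times farther than $b$ from both ends contribute at most $C\varepsilon(e^{-b/2}+\mu^2)$ to $D$. They contribute at most $C\varepsilon\delta(e^{-b/2}+\mu^2)$ to $H$. On $[0,b]$, we have $D(s)=D(0)+\varepsilon\int_0^sG\,d\sigma+o(\varepsilon)$. Let $\mu\to0$ and then $b\to\infty$. At any times with $s\to\infty$ and $S-s\to\infty$, (A3) gives

$$
\begin{aligned}
D(s)&=e^{-\varepsilon s}\bigl[D(0)+\tfrac23\varepsilon\bigr]+o(\varepsilon),\\
H(s)&=e^{-2\varepsilon s}\bigl[H(0)+\tfrac23\varepsilon D(0)+\tfrac29\varepsilon^2-4\varepsilon\delta\bigr]+o(\varepsilon\delta)\\
&=\tfrac43\varepsilon\delta\bigl[e^{-2\varepsilon s}u^++o(1)\bigr].
\end{aligned}\tag{A4}
$$

At $s=S<\infty$, the final half of a pulse adds $\frac23\varepsilon$ to the expression for $D$. It adds $\frac23\varepsilon\tilde D-\frac29\varepsilon^2-4\varepsilon\delta$ to the expression for $H$. This proves (18), and hence (a).

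To prove (b), take $S'=\min(S,2/\varepsilon)$ and $s=S'/2$. Since $|H|\le3w^2$, formulas (A1) and (A4) give

$$
\varepsilon\delta|u^+|\le Ce^{-S'/2}+o(\varepsilon\delta).
$$

Note that $e^{-1/\varepsilon}=o(\varepsilon\delta)$, because $\varepsilon\le M\delta$. If $|u^+|$ is bounded away from zero, we must therefore have $S<2/\varepsilon$, and (19) follows.

During a reversal, $p$ vanishes at some moment, and $H\le0$ there. During any other finite passage, $\theta\equiv0$ at some moment, and $H\ge0$ there. In both cases $w\to0$ at that moment, because $H\to0$. Its distance from both ends thus tends to infinity. By (A4), the sign of $H$ there is that of $u^+$. This proves (b).

If $S=\infty$, the solution remains in $\mathcal N$. Applying $\chi\le2C_1E$ on late intervals gives $\limsup w\le C_1\varepsilon\limsup|y|^2$. By (A2), $\limsup|y|\le C_1\limsup w$. Since $y$ is small, both limits vanish. This proves (c).

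Finally, an unstable separatrix starts at $s=-\infty$ with $y=H=w=0$. The same continuation argument applies, with the initial terms absent. If the separatrix stayed in $\mathcal N$ forever, the last two inequalities would hold for suprema over all times, and it would coincide with $O$. It therefore reaches $\Sigma$, with $|y|\le C_0\varepsilon$. Only the final half of a pulse contributes to $D$ and $H$, which gives (d).

## Appendix B: On the length of a burst

We prove (23). The main point is to bound the total duration uniformly as $\beta\to\infty$.

Suppose that $J\le9/\nu$, that $u_j<-1/2$ for all $j\le J$, and that $\sum_{j<J}\ell_j\le\sqrt\delta$. This holds for $J=1$, since $u_1=u_1^--m\le-3/2$. By (18), $x_{j+1}-x_j=\nu+o(\nu)+O(\ell_j)$. Hence

$$
x_j=x_1+(j-1)\nu+o(1),\qquad j\le J. \tag{B1}
$$

The bound $H=O(\delta^2)$ gives $\varepsilon|u_j|\le C\delta$. By (19), it follows that $\ell_j|u_j|\le C\delta\ln(1/\delta)=o(1)$. Equations (16) and (18) now yield $u_{j+1}-u_j=j\nu-m+o(1)$ for $j<J$. Summation gives

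$$
\nu u_j=\nu u_1^--j\nu\Bigl[m-\frac{(j-1)\nu}2\Bigr]+o(1),\qquad j\le J. \tag{B2}
$$

All errors here are uniform in $J$. We distinguish three ranges of $j$.

- If $j\nu\le1$, the preceding increments are at most $-1/2$. Then $|u_j|\ge j/2$.
- If $1\le j\nu\le m+1$, formula (B2) gives $\nu|u_j|\ge1/4$.
- If $j\nu\ge m+1$, the subsequent increments are at least $1/2$. Since $u_J<-1/2$, we have $|u_j|\ge(J-j+1)/2$.

In every case, $4\nu|u_j|\ge\min\{j\nu,\,(J-j+1)\nu,\,1\}$. Note that $\varepsilon\delta=\frac34\nu\delta^2$ and $\sum_{j\le1/\nu}\ln[1/(j\nu)]\le1/\nu$. Summing (19), we get

$$
\sum_{j\le J}\ell_j\le2\varepsilon\Bigl[J\ln\frac C{\delta^2}+\frac2\nu\Bigr]\le C\delta\ln\frac1\delta<\sqrt\delta.
$$

This closes the induction and extends (B1), (B2) and the increment formula to pulse $J+1$. They therefore hold for all $j\le\min(n,9/\nu)$.

It remains to locate $n$. For $j\nu\le1$, the sequence $u_j$ decreases from $u_1\le-3/2$. Recall that $\nu\le1/15$ and $|u_1^-|\le1/2$. Formula (B2) then gives $u_j<-1/2$ for $1\le j\nu\le2m-1/2$, and $u_j>0$ for $j\nu\ge2m+1/4$. The interval $[2m+1/4,\,2m+1/2]$ lies below $9$ and contains a multiple of $\nu$. Hence $|\nu n-2m|\le1/2$, and (23) is proved.
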